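\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{MainTheorem}{Theorem~\ref{th:main}}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Gau}{\mathrm{Gau}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Adj}{\mathrm{Adj}}

\title{Differential Invariants and Isomonodromic Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
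\subjclass[2020]{12H05; 34M56; 53C05}

\begin{document}

\begin{abstract}
Bl\'azquez-Sanz, Casale and D\'iaz Arboleda proved that, for a connection with simple structure group and full Galois group, the Galois group with parameters consists of the gauge symmetries of the biggest isomonodromic deformation. Their proof rests on the Kiso--Cassidy classification of Zariski dense differential algebraic subgroups. We give a short self-contained proof that computes the differential invariants directly and uses no theory of differential algebraic groups.
\end{abstract}

\maketitle

\section{Introduction}

Picard--Vessiot theory measures the algebraic relations among the solutions of a linear differential system. When the system depends on parameters,
\begin{gather}\label{eq:linear}
\frac{\partial U}{\partial x}=A(x,s)U,
\end{gather}
one may also ask for the relations among the derivatives of $U$ with respect to $s$. The corresponding Galois theory is due to P.~Landesman \cite{Lan} and to P.~Cassidy and M.F.~Singer \cite{CS}. Isomonodromic deformations are a source of such relations \cite{CS,GO}. In \cite{BCD}, D.~Bl\'azquez-Sanz, G.~Casale and J.S.~D\'iaz Arboleda develop the theory for connections in principal bundles. Their main theorem \cite[Theorem~3.23]{BCD} says that there is no other source, if the structure group is simple and the ordinary Galois group is as big as possible. The purpose of this note is to prove that theorem directly.

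The proof in \cite{BCD} is a reduction to a classification. The Galois group is first shown to be a differential algebraic group, and is bounded by describing the Galois groupoid as a Zariski closure of leaves. Two results are then taken from B.~Malgrange \cite[Theorems~8.1 and~7.6]{Mal}. The first, which goes back to K.~Kiso \cite{Kiso} and P.~Cassidy \cite{Cas}, says that Zariski dense differential algebraic subgroups of a simple group are defined by partial group connections. The second says that these come from principal connections. For one derivation, A.~Buium \cite{Bui} gave another proof of the classification. The other treatments of the simple case that we know, such as \cite{CS,HMO}, also rely on the classification.

Here we use none of these results. We look instead at a differential invariant of minimal order. The only facts needed about the simple Lie algebra $\fg$ are that its center is trivial, that $[\fg,\fg]=\fg$, and that the adjoint representation is irreducible with Casimir operator equal to the identity.

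The tools are classical. Lemma~\ref{lm:ostrowski} is a form of the theorem of A.~Ostrowski \cite{Ost} and E.~Kolchin \cite{Kol} on primitives. Combining it with complete reducibility is a standard way to compute unipotent radicals of Galois groups, see \cite{BS,HMO}, and our use of the Casimir operator is the one in the usual proof of Weyl's theorem \cite[Section~6]{Hum}. That $\fg\otimes\fm$ is generated in degree one, for $\fm$ the maximal ideal of a power series ring, is also well known. Finally, Proposition~\ref{pr:biggest} is an easy case of the passage from separate to joint isomonodromy studied by S.~Gorchinskiy and A.~Ovchinnikov \cite{GO}. Our contribution is to apply these tools to the invariants themselves, which makes the classification unnecessary.

\subsection{Summary}

\subsubsection{The parameterized Galois group}
Section~\ref{sec:2} recalls the setting of \cite{BCD}. We have a principal $G$-bundle $P\to B$ and a flat invariant connection $\sD$ along the fibers of a map $\rho\colon B\to S$. The Galois group with parameters $\Gal_\infty(\sD)$ consists of the jets of gauge symmetries of $\sD$ that fix its rational differential invariants.

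\subsubsection{Isomonodromic deformations}
In Section~\ref{sec:3} we obtain the biggest isomonodromic deformation $\tilde\sD$ from the invariant vector fields that commute with $\sD$. This splits the parameters as $s=(y,t)$, where the variables $t$ are transversal to $\tilde\sD$. In the case of equation \eqref{eq:linear}, these vector fields are the rational solutions $(\eta,R)$ of $\partial_xR-\eta(A)=[A,R]$, with $\eta$ a vector field in $S$.

\subsubsection{Differential invariants}
In Section~\ref{sec:4} we show that an invariant involving only derivatives with respect to $t$ is a function of the parameters. Otherwise there would be one of minimal order $k\geq1$ which is affine in the derivatives of order $k$. The equality $[\fg,\fg]=\fg$ excludes $k\geq2$, and $k=1$ would give a new isomonodromic direction. From this we read off all the invariants, and hence the group.

\begin{MainTheorem}
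Let $G$ be simple, and let $\sD$ be a connection in $P$ with parameters in $S$ whose Galois group is $\Gau(P)$. Then $\sD$ has a biggest isomonodromic deformation $\tilde\sD$, and $\Gal_\infty(\sD)=\Gamma(\Adj(\tilde\sD))$, the group of gauge symmetries of $\tilde\sD$.
\end{MainTheorem}

\section{The parameterized Galois group of a connection}\label{sec:2}

\subsection{Connections with parameters}

Let $G$ be a simple group, that is, a connected complex linear algebraic group whose Lie algebra $\fg$ is simple. It may have a finite center. Let $\pi\colon P\to B$ be a principal $G$-bundle over a smooth irreducible affine variety; we do not assume that it has a rational section. When a group acts on the right on a variety, we denote an element of its Lie algebra and the corresponding fundamental vector field by the same letter. We fix a basis $\{e_a\}$ of $\fg$.

Let $\rho\colon B\to S$ be dominant, $\sF=\ker({\rm d}\rho)$ and $C=\CC(S)$. We may assume that $C$ is the whole field of rational first integrals of $\sF$: replacing $S$ by a model of the algebraic closure of $C$ in $\CC(B)$ does not change $\sF$. All the objects below are determined by their restriction to a dense open subset of $B$, so we shrink $B$ and $S$ freely. Thus $\rho$ is a submersion with irreducible fibers, and there are regular functions $s=(s_1,\dots,s_m)$ on $S$ and $x=(x_1,\dots,x_n)$ on $B$ such that $s$ and $(x,s)$ are local analytic coordinates at every point of $S$ and $B$ respectively.

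A \emph{connection} is a $G$-invariant singular foliation in $P$ that projects onto a singular foliation of the same rank in $B$. It has \emph{parameters in $S$} if it projects onto $\sF$. We fix such a connection $\sD$. It is spanned by the horizontal lifts $D_1,\dots,D_n$ of the fields $\partial_{x_i}$. They are $G$-invariant, they commute, and we assume that they are regular. A local analytic section $u$ of $P$ is \emph{horizontal} if
\begin{gather}\label{eq:horizontal}
\partial_{x_i}(\varphi\circ u)=(D_i\varphi)\circ u\qquad\text{for all $i$ and all }\varphi\in\CC[P].
\end{gather}
A horizontal germ at $b\in B$ can be prescribed arbitrarily on the transversal $\{x=x(b)\}$, and the other horizontal germs are the $u\cdot g(s)$ with $g$ taking values in $G$. An \emph{isomonodromic deformation} of $\sD$ is a connection that contains $\sD$.

\subsection{Prolongation of a connection}

Let $\Gamma_k=\Gamma_k(\sD)$ be the variety of $k$-jets of horizontal sections, so that $\Gamma_0=P$. It is a principal bundle over $B$ for the group $G_k$ of $k$-jets at $0$ of maps $\CC^m\to G$, which acts by
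\begin{gather}\label{eq:action}
j^k_bu\cdot j^k_0g=j^k_b\big(u\cdot g(s-s(b))\big).
\end{gather}
For $\varphi\in\CC(P)$ and $|\alpha|\leq k$, let $\varphi_\alpha$ be the function $j^k_bu\mapsto\partial_s^\alpha(\varphi\circ u)(b)$. These functions generate $\CC(\Gamma_k)$. By \eqref{eq:horizontal}, the total derivative with respect to $x_i$ is a vector field in $\Gamma_k$. We still call it $D_i$, since it is given by
\begin{gather}\label{eq:prolongation}
D_i(\varphi_\alpha)=(D_i\varphi)_\alpha .
\end{gather}
Its integral curves are the curves $b\mapsto j^k_bu$, with $u$ horizontal and $b$ moving along an integral curve of $\partial_{x_i}$. As $s(b)$ is constant on such a curve, \emph{the fields $D_i$ commute with the action of $G_k$}. They span the prolongation $\sD^{(k)}$. From now on, \emph{first integral} means a rational function killed by all the $D_i$. The first integrals in $\Gamma_k$ form the field $I_k$ of \emph{differential invariants} of order at most $k$.

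\subsection{Gauge symmetries and the Galois group}\label{ss:gauge}

For a principal bundle, $\Gau$ denotes the group bundle of equivariant automorphisms of its fibers. Let $\sE$ be a connection and $u$ an $\sE$-horizontal germ. A germ of section $\sigma$ of $\Gau(P)$ is determined by the map $h$ such that $\sigma u=u\cdot h$. It is horizontal for the associated connection $\Adj(\sE)$ when $h$ is constant along the leaves of $\pi_*\sE$. This holds if and only if $\sigma u$ is $\sE$-horizontal, and then $\sigma$ preserves all $\sE$-horizontal germs. Such a $\sigma$ is a \emph{gauge symmetry} of $\sE$. The $k$-jets of gauge symmetries form the group bundle $\Gamma_k(\Adj(\sE))$, and $\Gamma(\Adj(\sE))$ is the projective limit.

The group $\Gamma_k(\Adj(\sD))_b$ acts on the fiber $\Gamma_{k,b}$ by $j_b^ku\mapsto j_b^k(\sigma u)$. This action commutes with $G_k$, and it is free and transitive by the previous paragraph. So it identifies $\Gamma_k(\Adj(\sD))$ with $\Gau(\Gamma_k)$.

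\begin{Definition}[{\cite[Definitions~2.21 and~3.15]{BCD}}]\label{df:galois}
The Galois group bundle $\Gal_k(\sD)\subset\Gau(\Gamma_k)$ consists, over the generic point of $B$, of the gauge automorphisms that fix every element of $I_k$. The \emph{Galois group} of $\sD$ is $\Gal_0(\sD)$. The \emph{Galois group with parameters} $\Gal_\infty(\sD)$ is the projective limit of the $\Gal_k(\sD)$.
\end{Definition}

In \cite{BCD} these groups are presented as the diagonal parts of groupoids, which we also compute in Remark~\ref{rm:groupoid}.

\emph{For the rest of the paper we assume $\Gal_0(\sD)=\Gau(P)$.} Since $\Gau(P)$ is transitive on each fiber, every first integral in $P$ is a function on $B$. Therefore
\begin{gather}\label{eq:hyp}
I_0=C.
\end{gather}

\section{Isomonodromic deformations}\label{sec:3}

Let $\fs$ be the set of $G$-invariant rational vector fields $Y$ in $P$ such that
\begin{gather*}
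Yx_i=0,\qquad [D_i,Y]=0,\qquad i=1,\dots,n.
\end{gather*}
It is a vector space over $C$, and it is closed under brackets.

\begin{Proposition}\label{pr:biggest}
After reordering, the parameters split as $s=(y_1,\dots,y_d,t_1,\dots,t_r)$ in such a way that
\begin{gather}\label{eq:split}
\fs\to C^d,\qquad Y\mapsto(Yy_1,\dots,Yy_d)
\end{gather}
is an isomorphism. The fields $D_i$ and $\fs$ span an isomonodromic deformation $\tilde\sD$ of $\sD$, which contains all the others.
\end{Proposition}

\begin{proof}
A field $Y\in\fs$ maps first integrals to first integrals, so $Ys_j\in C$ by \eqref{eq:hyp}. If all the $Ys_j$ vanish, then $Y$ is vertical, say $Y=\sum f_ae_a$. From $[D_i,Y]=0$ we get $f_a\in I_0=C$. The invariance of $Y$ then says that $\sum f_ae_a$ is central in $C\otimes\fg$, so $Y=0$. Thus $Y\mapsto(Ys_1,\dots,Ys_m)$ embeds $\fs$ in $C^m$, and a suitable choice of $d=\dim_C\fs$ coordinates gives \eqref{eq:split}.

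Let $Y_1,\dots,Y_d$ be the basis of $\fs$ with $Y_jy_l=\delta_{jl}$. The brackets $[Y_j,Y_l]$ lie in $\fs$ and kill $y$, so they vanish. Hence the $D_i$ and $Y_j$ are commuting invariant fields, dual to ${\rm d}x$, ${\rm d}y$. They span a connection $\tilde\sD\supset\sD$.

Let $\sE\supset\sD$ be any connection. Choose a subfamily $s'$ of $s$ such that ${\rm d}x$, ${\rm d}s'$ restrict to a basis of the dual of $\sE$. The dual basis of $\sE$ consists of the $D_i$ and some invariant fields $Y'_j$ that kill $x$. Each bracket $[D_i,Y'_j]$ lies in $\sE$ and kills $x$ and $s'$, so it vanishes. Thus $Y'_j\in\fs$ and $\sE\subset\tilde\sD$.
\end{proof}

We shrink $B$ and $S$ once more, so that the $Y_j$ and their projections $\eta_j=\sum_l(Y_js_l)\partial_{s_l}$ are regular.

\section{Differential invariants}\label{sec:4}

\subsection{On first integrals of quadratures}

\begin{Lemma}\label{lm:ostrowski}
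Let $E$ be a field of characteristic zero and $w=(w_1,\dots,w_N)$ indeterminates. Let $D_i$ be derivations of $E(w)$ with $D_iE\subset E$ and $D_iw_j\in E$, and call constants the elements killed by all of them.
\begin{itemize}
\item[$(a)$] Every constant is a quotient of two constants in $E[w]$.
\item[$(b)$] If some constant is not in $E$, then there is a constant in $E[w]$ of degree exactly one.
\end{itemize}
\end{Lemma}

\begin{proof}
Write a constant as $p/q$ in lowest terms, where some monomial of top degree in $q$ has coefficient $1$. From $qD_ip=pD_iq$ we see that $q$ divides $D_iq$. But $\deg D_iq\leq\deg q$, and the chosen monomial does not occur in $D_iq$. So $D_iq=0$, and then $D_ip=0$. This proves (a). The operators $\partial/\partial w_j$ commute with the $D_i$, since the commutators kill $E$ and $w$. So we may differentiate a constant polynomial of positive degree until its degree is one, which proves (b).
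\end{proof}

\subsection{Transversal jets}

Let $T_b$ be the germ at $b$ of the submanifold $\{x=x(b),\ y=y(b)\}$, with coordinates $\tau=t-t(b)$. Let $Q_k\to B$ be the bundle whose fiber at $b$ consists of the $k$-jets of sections of $P$ over $T_b$. It is principal for the group $H_k$ of $k$-jets at $0$ of maps $\CC^r\to G$. Restriction to $T_b$ identifies
\begin{gather*}
Q_k=\Gamma_k/M_k,\qquad\text{where}\quad M_k=\ker(G_k\to H_k)
\end{gather*}
is the unipotent group of jets equal to the identity on $\{0\}\times\CC^r\subset\CC^d\times\CC^r$. The fields $D_i$ descend to $Q_k$ and commute with $H_k$. The field $\CC(Q_k)$ is generated by the $\varphi_\alpha$ that involve only derivatives with respect to $t$.

\begin{Proposition}\label{pr:key}
For all $k$, the field of first integrals in $Q_k$ is $C$.
\end{Proposition}

\begin{proof}
For $Q_0=P$ this is \eqref{eq:hyp}. Suppose that $k\geq1$ is the smallest order for which it fails, and set $E=\CC(Q_{k-1})$. With $\fm$ the ideal $(\tau_1,\dots,\tau_r)$ of $\CC[[\tau]]$, the kernels of $H_k\to G$ and $H_k\to H_{k-1}$ have Lie algebras
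\begin{gather*}
\fn=\fg\otimes\fm/\fm^{k+1},\qquad V=\fg\otimes\fm^k/\fm^{k+1},
\end{gather*}
and $V$ is central in $\fn$. The map $Q_k\to Q_{k-1}$ is an affine bundle modeled on $V$. Hence $\CC(Q_k)=E(w)$, where the $\partial/\partial w_j$ are the fundamental fields of a basis of $V$. They commute with the $D_i$, so $D_iw_j\in E$ and Lemma~\ref{lm:ostrowski} applies.

Let $\mathcal A$ be the space of first integrals of degree at most one in $w$. By the lemma, $\mathcal A\neq C$. For $f\in\mathcal A$ and $v\in V$, the function $vf$ is a first integral that lies in $E$, so $vf\in C$. If $vf=0$ for all $v$, then $f$ itself lies in $E$, so $f\in C$. We obtain an injection
\begin{gather}\label{eq:symbol}
0\neq\mathcal A/C\hookrightarrow{\rm Hom}_\CC(V,C),\qquad f\mapsto(v\mapsto vf).
\end{gather}

\emph{Case $k\geq2$.} Let $f\in\mathcal A$ and $\xi\in\fn$. Fundamental fields kill $C$, so $v(\xi f)=\xi(vf)=0$ for all $v\in V$. Thus the first integral $\xi f$ lies in $E$, and so in $C$. It follows that
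\begin{gather*}
[\xi,\zeta]f=\xi(\zeta f)-\zeta(\xi f)=0\qquad\text{for all }\xi,\zeta\in\fn .
\end{gather*}
But $V\subset[\fn,\fn]$, because $\fg=[\fg,\fg]$ and $\fm^k=\fm\cdot\fm^{k-1}$ with $k-1\geq1$. So $V$ kills $\mathcal A$, which contradicts \eqref{eq:symbol}.

\emph{Case $k=1$.} Now $V=\fg^r$ and $H_1=G\ltimes V$. The group $G$ acts on $\mathcal A$, and \eqref{eq:symbol} is an embedding of $\fg$-modules into $C^r\otimes_\CC\fg^*$, a direct sum of copies of the irreducible module $\fg^*$. By Schur's lemma its image contains $c\otimes\fg^*$ for some nonzero $c=(c_1,\dots,c_r)\in C^r$. The Casimir operator of the Killing form is zero on $C$ and is the identity on $\mathcal A/C$. Hence it induces a $\fg$-linear section $\mathcal A/C\to\mathcal A$. The restriction of this section to $c\otimes\fg^*$ is a $\fg$-linear map $\fg^*\to\mathcal A$. We view it as a rational map $F=\sum F_ae_a$ from $Q_1$ to $\fg$ whose components are first integrals. As $G$ is connected,
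\begin{gather}\label{eq:F}
F(q\cdot g)={\rm Ad}(g^{-1})F(q),\qquad F(q\cdot v)=F(q)+\sum_l c_lv_l
\end{gather}
for $g\in G$ and $v=(v_1,\dots,v_r)\in V$. For a generic $q=j^1_b(u|_{T_b})$ consider the tangent vector
\begin{gather*}
Y(q)={\rm d}_bu\Big(\sum_l c_l\partial_{t_l}\Big)-F(q)\ \in\ T_{u(b)}P .
\end{gather*}
Replacing $q$ by $q\cdot v$ replaces $u$ by $u\cdot\exp(\sum\tau_lv_l)$, and this adds $\sum c_lv_l$ to both terms. So $Y(q)$ depends only on the point $u(b)$, and $Y$ is a rational vector field in $P$. It is $G$-invariant by the first identity in \eqref{eq:F}. As a derivation of $\CC(P)$ it reads
\begin{gather*}
Y\varphi=\sum_l c_l\,\varphi_{t_l}-\sum_a F_a\,e_a\varphi,
\end{gather*}
where $\varphi_{t_l}$ is the function $q\mapsto\partial_{t_l}(\varphi\circ u)(b)$. Each $D_i$ kills $c_l$ and $F_a$, commutes with $e_a$, and commutes with $\varphi\mapsto\varphi_{t_l}$ by \eqref{eq:prolongation}. Therefore $[D_i,Y]=0$. Since $Yx_i=0$, $Yy_j=0$ and $Yt_l=c_l$, the field $Y$ is a nonzero element of $\fs$ in the kernel of \eqref{eq:split}. This is a contradiction.
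\end{proof}

\subsection{Computation of the Galois group}

\begin{Theorem}[{\cite[Theorem~3.23]{BCD}}]\label{th:main}
Let $G$ be simple, and let $\sD$ be a connection in $P$ with parameters in $S$ whose Galois group is $\Gau(P)$. Then $\sD$ has a biggest isomonodromic deformation $\tilde\sD$, and $\Gal_\infty(\sD)=\Gamma(\Adj(\tilde\sD))$, the group of gauge symmetries of $\tilde\sD$.
\end{Theorem}

\begin{proof}
The deformation $\tilde\sD$ is given by Proposition~\ref{pr:biggest}. Let $\tilde\Gamma_k\subset\Gamma_k$ be the variety of $k$-jets of $\tilde\sD$-horizontal sections. The germ $T_b$ is a transversal to the foliation $\pi_*\tilde\sD$, so each section over $T_b$ extends uniquely to a $\tilde\sD$-horizontal germ $u$. The equations \eqref{eq:horizontal} and $\eta_j(\varphi\circ u)=(Y_j\varphi)\circ u$, with their derivatives, express $j^k_bu$ as a regular function of $j^k_b(u|_{T_b})$. Hence $\tilde\Gamma_k$ is the image of a regular section of the principal $M_k$-bundle $\Gamma_k\to Q_k$. This gives an isomorphism $\Gamma_k\simeq Q_k\times M_k$, whose second component $\mu$ is defined by
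\begin{gather*}
\mu(z\cdot g)=g,\qquad z\in\tilde\Gamma_k,\quad g\in M_k .
\end{gather*}

The fields $D_i$ are tangent to $\tilde\Gamma_k$ and commute with $M_k$. So the coordinates $\mu_1,\dots,\mu_N$ of $\log\mu\in{\rm Lie}(M_k)$ are first integrals. They are algebraically independent generators of $\CC(\Gamma_k)$ over $\CC(Q_k)$. By Lemma~\ref{lm:ostrowski}(a), each element of $I_k$ is a quotient of two first integrals that are polynomials in the $\mu_j$. The coefficients of these polynomials are first integrals in $Q_k$, so Proposition~\ref{pr:key} yields
\begin{gather}\label{eq:invariants}
I_k=C(\mu_1,\dots,\mu_N).
\end{gather}

Thus $\Gal_k(\sD)_b$ consists of the gauge automorphisms of $\Gamma_{k,b}$ that preserve $\mu$. Since $\mu^{-1}(g)=\tilde\Gamma_k\cdot g$, they are the ones that preserve $\tilde\Gamma_{k,b}$. Jets of gauge symmetries of $\tilde\sD$ clearly do so. Conversely, if $\phi$ preserves $\tilde\Gamma_{k,b}$, then $\phi(j^k_bu)=j^k_bu'$ for two $\tilde\sD$-horizontal germs $u$ and $u'$. The gauge transformation $\sigma$ with $\sigma u=u'$ is a symmetry of $\tilde\sD$ (Section~\ref{ss:gauge}). The equivariant maps $\phi$ and $j^k_b\sigma$ agree at one point, so they are equal. Therefore $\Gal_k(\sD)=\Gamma_k(\Adj(\tilde\sD))$ for all $k$, and we pass to the limit.
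\end{proof}

\begin{Remark}\label{rm:groupoid}
In \cite{BCD}, the Galois groupoid of order $k$ is the rational groupoid of equivariant maps between fibers of $\Gamma_k$ whose field of invariants is $I_k$. It is also given by \eqref{eq:invariants}. If $\rho(b)=\rho(b')$, then $\tilde\Gamma_{k,b}$ and $\tilde\Gamma_{k,b'}$ are orbits of the same subgroup of $G_k$, formed by the jets at $\rho(b)$ of the maps $g(s)$ killed by the $\eta_j$. So an equivariant map $\Gamma_{k,b}\to\Gamma_{k,b'}$ that preserves $\mu$ at one point preserves it everywhere. The maps with this property therefore form the smooth irreducible groupoid $(\Gamma_k\times_{S\times M_k}\Gamma_k)/G_k$. Its field of invariants is $\CC(S\times M_k)=I_k$, so it is the Galois groupoid, and its diagonal part is the group computed above. The same open subset of $B$ serves for all $k$.
\end{Remark}

\begin{Example}
Consider equation \eqref{eq:linear} in $P=G\times B$, with $G$ a simple matrix group, $A$ rational with values in $\fg$, and Galois group $\Gau(P)$. An element of $\fs$ is a system $\eta U=RU$, where $\eta=\sum c_j(s)\partial_{s_j}$ and $R\in\CC(B)\otimes\fg$ satisfy the linear equation
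\begin{gather*}
\partial_xR-\eta(A)=[A,R].
\end{gather*}
For such a pair, $F=U^{-1}(\eta U-RU)$ is a differential invariant. The case $k=1$ of Proposition~\ref{pr:key} reverses this computation, and recovers $R$ from $F$. If the pairs $(\eta_j,R_j)$ form a basis of $\fs$, then the Galois group with parameters is defined by
\begin{gather*}
\partial_x\sigma=[A,\sigma],\qquad \eta_j\sigma=[R_j,\sigma],\qquad j=1,\dots,d.
\end{gather*}
\end{Example}

\begin{thebibliography}{99}

\bibitem{BS} Berman P.H., Singer M.F., Calculating the Galois group of $L_1(L_2(y))=0$, $L_1$, $L_2$ completely reducible operators, \emph{J. Pure Appl. Algebra} \textbf{139} (1999), 3--23.

\bibitem{BCD} Bl\'azquez-Sanz D., Casale G., D\'iaz Arboleda J.S., Differential Galois theory and isomonodromic deformations, \emph{SIGMA} \textbf{15} (2019), 055, arXiv:1810.08566.

\bibitem{Bui} Buium A., Geometry of differential polynomial functions. I. Algebraic groups, \emph{Amer. J. Math.} \textbf{115} (1993), 1385--1444.

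\bibitem{Cas} Cassidy P.J., The classification of the semisimple differential algebraic groups and the linear semisimple differential algebraic Lie algebras, \emph{J. Algebra} \textbf{121} (1989), 169--238.

\bibitem{CS} Cassidy P.J., Singer M.F., Galois theory of parameterized differential equations and linear differential algebraic groups, in Differential Equations and Quantum Groups, \emph{IRMA Lect. Math. Theor. Phys.}, Vol.~9, Eur. Math. Soc., Z\"urich, 2007, 113--155, arXiv:math/0502396.

\bibitem{GO} Gorchinskiy S., Ovchinnikov A., Isomonodromic differential equations and differential categories, \emph{J. Math. Pures Appl.} \textbf{102} (2014), 48--78, arXiv:1202.0927.

\bibitem{HMO} Hardouin C., Minchenko A., Ovchinnikov A., Calculating differential Galois groups of parametrized differential equations, with applications to hypertranscendence, \emph{Math. Ann.} \textbf{368} (2017), 587--632, arXiv:1505.07068.

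\bibitem{Hum} Humphreys J.E., Introduction to Lie algebras and representation theory, \emph{Graduate Texts in Mathematics}, Vol.~9, Springer, New York, 1972.

\bibitem{Kiso} Kiso K., Local properties of intransitive infinite Lie algebra sheaves, \emph{Japan. J. Math. (N.S.)} \textbf{5} (1979), 101--155.

\bibitem{Kol} Kolchin E.R., Algebraic groups and algebraic dependence, \emph{Amer. J. Math.} \textbf{90} (1968), 1151--1164.

\bibitem{Lan} Landesman P., Generalized differential Galois theory, \emph{Trans. Amer. Math. Soc.} \textbf{360} (2008), 4441--4495.

\bibitem{Mal} Malgrange B., Differential algebraic groups, in Algebraic Approach to Differential Equations, World Scientific, Hackensack, NJ, 2010, 292--312.

\bibitem{Ost} Ostrowski A., Sur les relations alg\'ebriques entre les int\'egrales ind\'efinies, \emph{Acta Math.} \textbf{78} (1946), 315--318.

\end{thebibliography}

\end{document}
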